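\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Minimal infinite type without the lists]{Tame concealed algebras and minimal infinite cluster quivers without the lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan, Reiten and Seven showed that turning relations into arrows in the opposite direction matches the algebras on the Happel--Vossieck list with the cluster quivers on Seven's list. We give a short proof of this correspondence which uses neither list. The central observation is that a suitable mutation increases the positive radical vector of a quadratic form, and that repeating it leads to an extended Dynkin quiver.
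\end{abstract}

\maketitle

\section*{Introduction}

Happel and Vossieck \cite{hv} classified the tame concealed algebras by quivers and relations. Seven \cite{se1} classified the minimal infinite cluster quivers, that is, the quivers which are not of finite cluster type but become so when any vertex is deleted. Both classifications are long.

Buan, Reiten and Seven \cite{brs} explained why the two lists agree. Adding an arrow $j\to i$ for each relation from $i$ to $j$ gives a bijection from the tame concealed and generalized Kronecker algebras to the minimal infinite cluster quivers. In the other direction, the arrows to be removed are singled out by asking that a quadratic form have a positive sincere radical vector. The precise statement is Theorem \ref{main} below.

The proof in \cite{brs} depends on both lists. The shape of the relations is read off from the first. The second supplies the essential fact that a minimal infinite cluster quiver is mutation equivalent to a quiver without oriented cycles. Later work made parts of the argument more conceptual. Assem, Br\"ustle and Schiffler \cite{abs} described the passage from relations to arrows for all tilted algebras, and Barot and Trepode \cite{bt} found the relations of a cluster-tilted algebra whose full cycles are oriented. Both start from an algebra, so they do not give the fact about mutations. Seven \cite{se2} proved that fact again using quadratic forms, as a consequence of a description of all extended Dynkin mutation classes which involves eight series of excluded diagrams.

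The purpose of this paper is to give a direct proof. We begin with the quiver instead of the algebra. A minimal infinite cluster quiver with at least three vertices carries a unique choice of solid and dotted arrows whose quadratic form is semidefinite with radical spanned by a positive vector $\delta$. We show that each full oriented cycle has exactly one dotted arrow. This allows us, as long as there is a dotted arrow, to increase $\delta$ by mutations while keeping the quiver minimal infinite. The process has to stop, and it stops at an extended Dynkin quiver. The correspondence then follows from the basic theory of cluster categories. No separate treatment of the types $\widetilde D_n$ and $\widetilde E_n$ is needed.

Several ingredients are borrowed. The distinguished set of dotted arrows, and its uniqueness by sign changes, come from \cite{brs}. Increasing a positive radical vector by base changes is the idea of Ovsienko's inflations \cite{o} (see also \cite{bp}), and the base change which accompanies a mutation is that of Barot, Geiss and Zelevinsky \cite{bgz}. What we add is the proof of Proposition \ref{cut} and the use of inflations as mutations in Proposition \ref{step}. The general results quoted for the main theorem are collected in Section \ref{back}; nothing is quoted from \cite{brs}, \cite{hv}, \cite{se1} or \cite{se2} in its proof.

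\section{General background}\label{back}

In this section we fix notation and state the results we need. Algebras are basic and finite dimensional over an algebraically closed field $k$. A vector is \emph{sincere} if all its coordinates are nonzero, and \emph{positive} if they are all greater than zero.

\subsection{Tilted algebras}\label{tilted}
See \cite{r,ha,bo} for the following. Let $T=\bigoplus T_i$ be a tilting module over a hereditary algebra $H=k\Delta$, and let $\L=\End_H(T)^{\op}$. The quiver of $\L$ has no oriented cycles, $\L$ has global dimension at most $2$, and each indecomposable $\L$-module has projective or injective dimension at most $1$. If $L_i$ denotes the simple module at $i$, a minimal system of relations has $\dim\Ext^2_\L(L_i,L_j)$ relations from $i$ to $j$. We write $\widetilde Q_\L$ for the quiver of $\L$ with one arrow $j\to i$ added for each of these relations. The Euler form of $\L$ is
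\[
\chi_\L(x)=\sum_i x_i^2-\sum_{\text{arrows }i\to j}x_ix_j+\sum_{\text{relations from $i$ to $j$}}x_ix_j .
\]
If $\End_\L(M)=k$, then $\Ext^2_\L(M,M)=0$, so $\chi_\L(\udim M)\le1$.

There is an equivalence $\DD^b(H)\simeq\DD^b(\L)$ taking $T$ to $\L$. It induces the isometry $x\mapsto(\langle\udim T_i,x\rangle_H)_i$ of Euler forms. The algebra $\L$ is \emph{tame concealed} if $\Delta$ is extended Dynkin (without oriented cycles) and $T$ is preprojective. In this case $\chi_H$ is positive semidefinite, with radical spanned by a vector $h$ such that $\langle\udim P,h\rangle_H>0$ for all preprojective $P\ne0$. So $\chi_\L$ is positive semidefinite with radical spanned by a positive vector.

A \emph{generalized Kronecker} quiver has two vertices and at least two arrows, all parallel. The same name is used for its path algebra.

\subsection{Cluster quivers and quadratic forms}\label{forms}
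A \emph{cluster quiver} is a finite quiver $Q$ without loops or $2$-cycles. The mutation $\mu_v$ adds an arrow $i\to j$ for each path $i\to v\to j$, reverses the arrows at $v$, and cancels $2$-cycles. We say that $Q$ is of \emph{finite type} if it is mutation equivalent to a disjoint union of Dynkin quivers \cite{fz}. It is \emph{minimal infinite} if it is not of finite type but $Q\setminus v$ is, for every vertex $v$. A cycle of the underlying graph is \emph{full} if it has no chords.

Suppose that $Q$ has no multiple arrows, and let $S$ be a set of arrows. Call the arrows in $S$ \emph{dotted} and the others \emph{solid}, and put
\[
q_S(x)=\sum_i x_i^2-\sum_{i\to j\text{ solid}}x_ix_j+\sum_{i\to j\text{ dotted}}x_ix_j .
\]
Let $(\ ,\ )$ be the symmetric bilinear form with $(x,x)=2q_S(x)$. For adjacent $i,j$, the basis vectors satisfy $(e_i,e_j)=-1$ if the arrow is solid and $(e_i,e_j)=1$ if it is dotted.

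\begin{thm}[{\cite[Theorems 1.2 and 5.1]{bgz}}]\label{bgz}
Let $Q$ be a cluster quiver.
\begin{itemize}
\item[(a)] $Q$ is of finite type if and only if it has no multiple arrows, all its full cycles are oriented, and $q_S$ is positive definite for some $S$.
\item[(b)] If $Q$ has no multiple arrows and all its full cycles are oriented, then the arrows can be totally ordered so that distinct full cycles have distinct largest arrows.
\end{itemize}
\end{thm}

By (a), finite type passes to full subquivers. In the situation of (b), the full cycles are linearly independent modulo $2$. Moreover, choosing labels in increasing order, we can label the arrows by elements of any abelian group so that the products along the full cycles take prescribed values. We also use three elementary remarks.

\begin{itemize}
\item[(1)] Modulo $2$, a closed walk is a sum of full cycles on its own vertices. To see this, decompose it into cycles and split these along chords.
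\item[(2)] If $Q$ is a cycle, then $2q_S=\sum_{i\to j}(x_i\pm x_j)^2$, with plus signs for the dotted arrows. So $q_S$ is positive definite if $|S|$ is odd. Otherwise it is semidefinite, with radical spanned by a vector with coordinates $\pm1$.
\item[(3)] The \emph{sign change} at a set $X$ of vertices replaces $x_i$ by $-x_i$ for $i\in X$. It interchanges solid and dotted on the arrows with exactly one end in $X$. If $S$ and $S'$ have the same parity on each full cycle, then they have the same parity on each closed walk by (1), and hence differ by a sign change.
\end{itemize}

\subsection{Cluster categories}
Let $H=k\Delta$, $\DD=\DD^b(H)$ and $F=\tau^{-1}[1]$, and let $\CC=\DD/F$ be the cluster category \cite{bmrrt}. For $H$-modules $X,Y$ we have
\[
\Hom_\CC(X,Y)=\Hom_H(X,Y)\oplus\Hom_\DD(X,FY).
\]
An $H$-module is cluster-tilting in $\CC$ if and only if it is a tilting module. For a basic cluster-tilting object $T$, let $Q_T$ be the quiver of the cluster-tilted algebra $\G=\End_\CC(T)^{\op}$.

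\begin{thm}[\cite{bmr1,bmr2}]\label{bmr}
With this notation the following hold.
\begin{itemize}
\item[(a)] The quivers $Q_T$ are exactly the quivers mutation equivalent to $\Delta$.
\item[(b)] $\Hom_\CC(T,\ )$ gives a bijection from the indecomposable objects which are not summands of $\tau T$ to the indecomposable $\G$-modules.
\item[(c)] For each vertex $v$, with idempotent $e$, the algebra $\G/\G e\G$ is cluster-tilted. Its quiver is $Q_T\setminus v$.
\end{itemize}
\end{thm}

By (a), (b) and Gabriel's theorem, a cluster-tilted algebra is representation-finite if and only if its quiver is of finite type.

\section{The dotted arrows of a minimal infinite cluster quiver}\label{dotted}

In this section and the next, $Q$ is a minimal infinite cluster quiver with $n\ge3$ vertices. It is connected and has no multiple arrows. By Theorem \ref{bgz}(a) and (2), either $Q$ is a non-oriented cycle, or $Q$ is not a cycle and all its full cycles are oriented.

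Call $S$ \emph{compatible} if it has an odd number of arrows on each oriented full cycle and an even number on each non-oriented one. As in \cite{brs}, call $S$ \emph{admissible} if it has exactly one arrow on each oriented full cycle and contains no other arrows.

The first lemma is essentially known \cite{brs,se2}. We prove it by Ovsienko's argument for critical forms (see \cite{r}).

\begin{lem}\label{radical}
A set $S$ is compatible if and only if $q_S$ is positive semidefinite with radical spanned by a sincere vector. There is exactly one compatible set $S_+$ for which this vector can be chosen positive.
\end{lem}

\begin{proof}
If $Q$ is a non-oriented cycle, this follows from (2), with $S_+=\emptyset$. Assume that it is not. If $q_S$ is as stated, it is positive definite on each proper set of vertices, so $S$ is compatible by (2).

Conversely, let $S$ be compatible. By Theorem \ref{bgz}(a), (2) and (3), the form $q=q_S$ is positive definite on each proper set of vertices, but is not positive definite. Choose $0\neq x\in\ZZ^n$ with $q(x)\le0$ and $\sum|x_i|$ minimal. Then $x$ is sincere, and after a sign change it is positive. By minimality $1\le q(x-e_i)=q(x)-(x,e_i)+1$, so $(x,e_i)\le q(x)\le 0$ for all $i$. Hence
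\[
2q(x)=\sum_i x_i\,(x,e_i)\le\Big(\sum_i x_i\Big)q(x)\le 3q(x).
\]
This forces $q(x)=0$ and $(x,e_i)=0$ for all $i$. Every real vector differs from a non-sincere one by a multiple of $x$. So $q$ is positive semidefinite with radical spanned by $x$.

Compatible sets exist by Theorem \ref{bgz}(b), and by (3) they form one class under sign changes. Up to an overall sign, which does not affect $S$, exactly one sign change makes a sincere vector positive.
\end{proof}

Unless another set is specified, dotted arrows and $(\ ,\ )$ now refer to $S_+$. Let $\delta$ be the smallest positive integral radical vector, and call $\sum\delta_i$ the \emph{height} of $Q$.

\begin{prop}\label{cut}
The set $S_+$ is admissible.
\end{prop}

\begin{proof}
We may assume that $Q$ is not a cycle. If $\delta=y+y'$ and $(y,y')\ge0$, then $(y,y)=-(y,y')\le0$. Therefore
\begin{equation}\tag{$*$}
\delta=y+y'\ \text{ and }\ (y,y')\ge0\quad\Longrightarrow\quad y\text{ is zero or sincere.}
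\end{equation}
By (1), an arrow on no full cycle is the only arrow between two complementary sets of vertices. Applying $(*)$ to the restrictions of $\delta$ to these sets shows that it is solid. It remains to show that a full cycle $C$ cannot have two dotted arrows.

We first claim that \emph{the neighbours in $C$ of a connected component $Z$ of $Q\setminus C$ all lie on one arrow of $C$} (compare \cite{sp}). Otherwise they cut $C$ into arcs, each of which misses a vertex of $C$. Join each of these neighbours to a fixed vertex of $Z$ by a walk through $Z$, and use these walks to close up the arcs. We get closed walks whose sum modulo $2$ is $C$, and each of them misses a vertex of $C$. By (1), $C$ is then a sum of other full cycles, contrary to Theorem \ref{bgz}(b).

Let $V$ be the real span of the $e_z$ with $z\notin C$. It is positive definite, and is the orthogonal sum of the subspaces $V_Z$ belonging to the components $Z$. For $i\in C$, let $p_i$ be the orthogonal projection of $e_i$ to $V$, and put $u_i=e_i-p_i$. The vector $\delta-\sum_{i\in C}\delta_iu_i$ lies in $V$ and is orthogonal to $V$, so
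\[
\delta=\sum_{i\in C}\delta_iu_i .
\]
We have $(u_i,u_j)=(e_i,e_j)-(p_i,p_j)$, and only components adjacent to both $i$ and $j$ contribute to $(p_i,p_j)$. By the claim, $(u_i,u_j)=0$ when $i,j\in C$ are distinct and not adjacent.

Next we show that $(u_a,u_b)\ge0$ for each dotted arrow $a\to b$ of $C$. An even number of the other arrows of $C$ are dotted. So there is a vector $x=\sum_{i\in C}\pm e_i$, with $x_a=x_b=1$, for which each of these other arrows contributes $-1$ to $q_{S_+}(x)$. Then $(x,x)=4$. Let $W$ be the sum of the $V_Z$ with $Z$ adjacent to both $a$ and $b$, and let $p,p'$ be the projections of $e_a,e_b$ to $W$. By the claim, $x$ projects to $p+p'$. Hence
\[
4(p_a,p_b)=4(p,p')\le(p+p',p+p')\le(x,x)=4,
\]
and $(u_a,u_b)=1-(p_a,p_b)\ge0$.

If $C$ had two dotted arrows, deleting them would leave two arcs $X$ and $Y$. The vectors $y=\sum_{i\in X}\delta_iu_i$ and $y'=\sum_{i\in Y}\delta_iu_i$ would have sum $\delta$, and $(y,y')\ge0$. But $y$ is nonzero on $X$ and zero on $Y$, contrary to $(*)$.
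\end{proof}

We record two properties of admissible sets; see \cite[Section 3]{bt} for similar statements.

\begin{lem}\label{order}
Let the dotted arrows form an admissible set.
\begin{itemize}
\item[(a)] The vertices can be numbered $1,\dots,n$ so that solid arrows go up and dotted arrows go down.
\item[(b)] If $\beta\colon j\to i$ is dotted, each path of solid arrows from $i$ to $j$ forms a full cycle with $\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) After reversing the dotted arrows, no full cycle is oriented. Since a shortest oriented cycle is full, there are no oriented cycles left.

(b) Let $\sigma$ be a solid path of length at least two whose ends $i<j$ are joined by an arrow $\gamma$. Choose a shortest cycle through $\gamma$ on the vertices of $\sigma$. It is full, hence oriented. Its arrow leaving $j$ and its arrow entering $i$ both go down, so they are dotted, and therefore equal. Thus $\gamma$ is dotted, and the rest of the cycle is a solid path $\sigma'$ from $i$ to $j$. Applied to subpaths, this argument shows that $\sigma$ has no solid shortcuts, so $\sigma'=\sigma$.
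\end{proof}

\section{From minimal infinite to extended Dynkin quivers}

In this section we remove the dotted arrows by mutation.

\begin{prop}\label{step}
If $S_+\ne\emptyset$, then $Q$ is mutation equivalent to a minimal infinite cluster quiver of greater height, whose form $q_{S_+}$ is isomorphic to that of $Q$.
\end{prop}

\begin{proof}
Number the vertices as in Lemma \ref{order}, and let $v$ be the smallest vertex on a dotted arrow. Mutate at $1,\dots,v-1$ in this order. Each of these vertices is a source when its turn comes, so the mutations only reverse arrows. They keep the quiver minimal infinite and do not change the form, hence neither $S_+$ nor $\delta$. So we may assume that \emph{the arrows ending at $v$ are dotted and those starting at $v$ are solid}. There is an arrow of the first kind, and since $(\delta,e_v)=0$ there is one of the second kind. As $S_+\neq\emptyset$, all full cycles of $Q$ are oriented.

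Let $Q'=\mu_vQ$, and define a new basis of $\ZZ^n$ by
\[
f_i=e_i-e_v\quad\text{if there is an arrow }i\to v,\qquad f_i=e_i\quad\text{otherwise.}
\]
Then $(f_i,f_i)=2$ for all $i$, and $(f_i,f_v)=-1$ for all neighbours $i$ of $v$. For each path $i\to v\to j$ we get $(f_i,f_j)=(e_i,e_j)+1$. All other products are unchanged. If such $i,j$ are not adjacent in $Q$, then $(f_i,f_j)=1$, and the mutation creates an arrow $i\to j$. If they are adjacent, the triangle is oriented and its arrow $j\to i$ is solid. Then $(f_i,f_j)=0$, and the mutation deletes this arrow. So $Q'$ has no multiple arrows, and in the new basis our form is $q_{S'}$ for a set $S'$ of arrows of $Q'$. Moreover
\[
\delta=\Big(\delta_v+\sum_{i\to v}\delta_i\Big)f_v+\sum_{i\ne v}\delta_if_i ,
\]
so the radical vector is still positive and its coordinate sum has increased. By Lemma \ref{radical}, it only remains to show that $Q'$ is minimal infinite.

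The quiver $Q'$ is not of finite type, while $Q'\setminus w=\mu_v(Q\setminus w)$ is of finite type for $w\ne v$. The form $q_{S'}$ is positive definite on proper sets of vertices. So by Theorem \ref{bgz}(a), we need only exclude a non-oriented full cycle $C$ in $Q'\setminus v$. Such a cycle lies in no $Q'\setminus w$ with $w\neq v$, so it is all of $Q'\setminus v$. The vertex $v$ has $m\ge2$ neighbours on $C$.

Suppose that $m=2$ and the two neighbours are adjacent. They form an oriented triangle with $v$, so $Q=\mu_vQ'$ is obtained from $C$ by subdividing an arrow. Then $Q$ is a non-oriented cycle, which is false.

Otherwise the neighbours cut $C$ into $m$ arcs, which together with $v$ give full cycles $C_1,\dots,C_m$, each missing a vertex of $C$. These cycles are oriented, so the arrows at $v$ alternate in direction and $m$ is even. By (2), each $C_t$ has an odd number of arrows in $S'$. Hence their sum modulo $2$, which is $C$, has an even number. By (2), this contradicts the definiteness of $q_{S'}$ on $C$.
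\end{proof}

\begin{thm}\label{affine}
The quiver $Q$ is mutation equivalent to an extended Dynkin quiver $\Delta$, and $q_S$ is isomorphic to the quadratic form of $\Delta$ for every compatible $S$.
\end{thm}

\begin{proof}
There are only finitely many cluster quivers on $n$ vertices without multiple arrows, so the height is bounded. Repeating Proposition \ref{step}, we reach a minimal infinite quiver $\Delta$ with $S_+=\emptyset$. It has no oriented full cycles, hence no oriented cycles. It is connected, and its usual form $q_\emptyset$ is positive semidefinite but not definite. So it is extended Dynkin. The last assertion follows from Proposition \ref{step} and (3).
\end{proof}

For example, let $Q$ consist of three paths $a\to b_t\to c$ and an arrow $c\to a$. Only the last arrow is dotted, and $\delta=(1,1,1,1,1)$. Mutation at $a$ raises $\delta_a$ to $2$ and gives a quiver of type $\widetilde D_4$.

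\section{From tilted to cluster-tilted algebras}

In this section we show that the minimal infinite cluster quivers with at least three vertices are the quivers $\widetilde Q_\L$ with $\L$ tame concealed. The first result and its proof are due to Assem, Br\"ustle and Schiffler \cite{abs}. We include the argument, since it replaces a step of \cite{brs}.

\begin{prop}\label{abs}
If $T$ is a tilting $H$-module and $\L=\End_H(T)^{\op}$, then $Q_T=\widetilde Q_\L$.
\end{prop}

\begin{proof}
We have $\G=\L\oplus E$, where $E=\Hom_\DD(T,FT)$ is an ideal with square zero. So the additional arrows correspond to a basis of $E/(JE+EJ)$, where $J$ is the radical of $\L$. Under $\DD\simeq\DD^b(\L)$, the functor $F$ becomes $\nu^{-1}[2]$, where $\nu\L=D\L$. Hence $E\simeq\Ext^2_\L(D\L,\L)$. Multiplication by generators of $J$ gives exact sequences
\[
\L^t\to\L\to\L/J\to0\qquad\text{and}\qquad 0\to\soc D\L\to D\L\to(D\L)^t .
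\]
Since $\L$ has global dimension at most $2$, the functor $\Ext_\L^2$ is right exact in each variable. Thus
\[
E/(JE+EJ)\simeq\Ext^2_\L(\soc D\L,\L/J)=\bigoplus_{i,j}\Ext^2_\L(L_i,L_j).
\]
The summand indexed by $(i,j)$ comes from $\Hom_\DD(T_i,FT_j)$, and so gives arrows $j\to i$.
\end{proof}

\begin{prop}\label{regular}
Let $\Delta$ be extended Dynkin and $T$ a cluster-tilting object for $H=k\Delta$. Then $Q_T$ is minimal infinite if and only if $T$ has no regular indecomposable summand.
\end{prop}

\begin{proof}
By Theorem \ref{bmr}, the quiver $Q_T$ is not of finite type, and $Q_T\setminus v$ is of finite type exactly when $\Hom_\CC(T_v,X)=0$ for only finitely many indecomposable $X$. If $T_v$ is regular, this space vanishes for all $X$ in the other tubes. If $T_v$ is not regular, we can apply a power of $\tau$ and assume that it is the projective $H$-module at a vertex $w$. Then a module $X$ with $\Hom_\CC(T_v,X)=0$ is a representation of $\Delta\setminus w$. This is a union of Dynkin quivers, so there are finitely many such $X$.
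\end{proof}

\begin{cor}\label{onto}
A quiver $Q$ with at least three vertices is a minimal infinite cluster quiver if and only if $Q=\widetilde Q_\L$ for a tame concealed algebra $\L$. For any such $\L$, the arrows coming from relations form the set $S_+$.
\end{cor}

\begin{proof}
If $\L$ is tame concealed, then $\widetilde Q_\L$ is minimal infinite by Propositions \ref{abs} and \ref{regular}. For the set $S$ of added arrows we have $q_S=\chi_\L$. So $S=S_+$ by Section \ref{tilted} and Lemma \ref{radical}.

Conversely, let $Q$ be minimal infinite. By Theorems \ref{affine} and \ref{bmr}(a), we have $Q=Q_T$ for a cluster-tilting object $T$ of extended Dynkin type. It has no regular summand by Proposition \ref{regular}. Replacing $T$ by $\tau^{-m}T$ with $m$ large, we may assume that $T$ is a preprojective tilting module. Now apply Proposition \ref{abs}.
\end{proof}

\section{From cluster-tilted to tilted algebras}

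In this section we recover the algebra from the quiver and complete the proof. Let $Q$ be minimal infinite with at least three vertices, and let $S$ be admissible. Following \cite{brs}, let $\L_S$ be the algebra whose quiver is $Q$ without the arrows in $S$, with one relation for each $\beta\in S$: the sum of the paths which form a full oriented cycle with $\beta$.

\begin{prop}\label{unique}
If $\L$ is tame concealed and $\widetilde Q_\L=Q$, then $\L\simeq\L_{S_+}$.
\end{prop}

\begin{proof}
By Corollary \ref{onto}, $\L$ is given by the solid arrows, with one relation $\rho_\beta=\sum c_\sigma\sigma$ for each dotted arrow $\beta\colon j\to i$. Here $\sigma$ runs through the solid paths from $i$ to $j$. By Proposition \ref{cut} and Lemma \ref{order}(b), the cycles $\beta\sigma$ are precisely the full oriented cycles of $Q$.

Suppose that $c_\sigma=0$. Let $M$ be the representation with $k$ at the vertices of $\sigma$, identity maps on the arrows of $\sigma$, and zero elsewhere. Since $\beta\sigma$ is full, $\rho_\beta$ is the only relation with both ends on $\sigma$. So $M$ is a $\L$-module. It has $\End_\L(M)=k$ and $\chi_\L(\udim M)=2$, contrary to Section \ref{tilted}.

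Hence all $c_\sigma$ are nonzero. By Theorem \ref{bgz}(b), there are scalars $t_\alpha\in k^*$ whose product along each cycle $\beta\sigma$ is $c_\sigma$. In terms of the rescaled arrows $t_\alpha\alpha$, the relation $\rho_\beta$ is $t_\beta$ times the sum of the paths $\sigma$.
\end{proof}

We can now prove the theorem of Buan, Reiten and Seven \cite[Theorems 4.2 and 6.7]{brs}, together with the description of the inverse map.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] The map $\L\mapsto\widetilde Q_\L$ is a bijection, on isomorphism classes, from the tame concealed algebras and generalized Kronecker algebras to the minimal infinite cluster quivers. The quiver $\widetilde Q_\L$ is that of the associated cluster-tilted algebra.
\item[(b)] Let $Q$ be minimal infinite with at least three vertices. For every compatible $S$, the form $q_S$ is isomorphic to the form of an extended Dynkin quiver mutation equivalent to $Q$. Exactly one compatible set $S_+$ gives a form with a positive sincere radical vector. This set is admissible, and the algebra corresponding to $Q$ is $\L_{S_+}$.
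\end{itemize}
\end{thm}

\begin{proof}
With two vertices there are no relations, and both sides of (a) are given by the generalized Kronecker quivers. With at least three vertices, the map is well defined and surjective by Corollary \ref{onto}, and injective by Proposition \ref{unique}. The last sentence of (a) is Proposition \ref{abs}. Part (b) combines Theorem \ref{affine}, Lemma \ref{radical} and Propositions \ref{cut} and \ref{unique}.
\end{proof}

The proof of Lemma \ref{radical} also gives the algorithm of \cite{brs} for finding $S_+$: take any compatible set, and change signs where the radical vector is negative.

We end by deducing the accompanying statements about representation type \cite[Theorems 3.1, 3.2 and 6.8]{brs}. An algebra $A$ is of \emph{minimal infinite type} if it is representation-infinite and $A/AeA$ is representation-finite for each vertex idempotent $e$. Two further results are used here, and only here. First, a tilted algebra of minimal infinite type is tame concealed or generalized Kronecker. This is the structure theorem of \cite{hv} combined with \cite{st}, and is also used in \cite{brs}. Second, in the notation above, $\G$ is the Jacobian algebra of the potential $\sum_\beta\beta\rho_\beta$, with the added arrows generating $E$ \cite[Theorems 6.10 and 6.12]{k}.

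\begin{cor}
\begin{itemize}
\item[(a)] The minimal infinite cluster quivers are the quivers of the cluster-tilted algebras of minimal infinite type.
\item[(b)] A representation-infinite tilted algebra $\L$ is of minimal infinite type if and only if the associated cluster-tilted algebra $\G$ is.
\item[(c)] In Theorem \ref{main}(b), let $S$ be admissible. Then the Tits form of $\L_S$ is $q_S$. The algebra $\L_S$ is of minimal infinite type if $S=S_+$, and representation-finite otherwise.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Theorems \ref{main}(a) and \ref{bmr}. In (b), one direction holds because $\L$ is a factor of $\G$. For the other, $\L$ is tame concealed or generalized Kronecker, so the quiver $\widetilde Q_\L$ of $\G$ is minimal infinite, and Theorem \ref{bmr} applies.

(c) No path in a defining relation of $\L_S$ contains a path from another one, as this would give a chord. So the relations form a minimal system, and the Tits form is $q_S$. The algebra $\L=\L_{S_+}$ is of minimal infinite type by (b).

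Let $S\ne S_+$. The potential of $\G$ is the sum of all full cycles, and each of these has exactly one arrow in $S$. So $\L_S\simeq\G/(S)$. Since $T$ is preprojective, $\Hom_\DD(T,FX)\simeq D\Hom_\DD(X,\tau^2T)$ vanishes for all but finitely many indecomposable $H$-modules $X$. Hence, as observed in \cite{brs}, all but finitely many indecomposable $\G$-modules are annihilated by $S_+$. By (3), $S\cup S_+$ contains all arrows between some nonempty proper set of vertices and its complement. An indecomposable module annihilated by $S\cup S_+$ therefore vanishes at some vertex. There are finitely many such modules, since $\G$ is of minimal infinite type.
\end{proof}

\begin{thebibliography}{BMRRT}

\bibitem[ABS]{abs} I. Assem, T. Br\"ustle, R. Schiffler, \emph{Cluster-tilted algebras as trivial extensions}, Bull. London Math. Soc. 40 (2008), 151--162.

\bibitem[BGZ]{bgz} M. Barot, C. Geiss, A. Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. 73 (2006), 545--564.

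\bibitem[BP]{bp} M. Barot, J. A. de la Pe\~na, \emph{The Dynkin type of a non-negative unit form}, Expo. Math. 17 (1999), 339--348.

\bibitem[BT]{bt} M. Barot, S. Trepode, \emph{Cluster tilted algebras with a cyclically oriented quiver}, Comm. Algebra 41 (2013); arXiv:1002.4842.

\bibitem[Bo]{bo} K. Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. 28 (1983), 461--469.

\bibitem[BMRRT]{bmrrt} A. B. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem[BMR1]{bmr1} A. B. Buan, B. Marsh, I. Reiten, \emph{Cluster-tilted algebras}, Trans. Amer. Math. Soc. 359 (2007), 323--332.

\bibitem[BMR2]{bmr2} A. B. Buan, B. Marsh, I. Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008), 143--177.

\bibitem[BRS]{brs} A. B. Buan, I. Reiten, A. I. Seven, \emph{Tame concealed algebras and cluster quivers of minimal infinite type}, J. Pure Appl. Algebra 211 (2007), 71--82. Numbering as in arXiv:math/0512137.

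\bibitem[FZ]{fz} S. Fomin, A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[H]{ha} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, 1988.

\bibitem[HV]{hv} D. Happel, D. Vossieck, \emph{Minimal algebras of infinite representation type with preprojective component}, Manuscripta Math. 42 (1983), 221--243.

\bibitem[K]{k} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011), 125--180.

\bibitem[O]{o} S. A. Ovsienko, \emph{Integral weakly positive forms}, in: Schur matrix problems and quadratic forms, Kiev, 1978.

\bibitem[R]{r} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[Se1]{se1} A. I. Seven, \emph{Recognizing cluster algebras of finite type}, Electron. J. Combin. 14 (2007), R3.

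\bibitem[Se2]{se2} A. I. Seven, \emph{Cluster algebras and semipositive symmetrizable matrices}, Trans. Amer. Math. Soc. 363 (2011), 2733--2762.

\bibitem[Sp]{sp} D. E. Speyer, \emph{Cyclically orientable graphs}, arXiv:math/0511233.

\bibitem[St]{st} H. Strauss, \emph{On the perpendicular category of a partial tilting module}, J. Algebra 144 (1991), 43--66.

\end{thebibliography}

\end{document}
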